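\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\real{\mathbb{R}}
\def\CC{\mathcal{C}}
\def\XX{\mathcal{X}}
\def\id{\mathbb{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[The stationary branch of the Brusselator]{An elementary proof of the branch of stationary solutions for the Brusselator with Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arioli proved with computer assistance that a Brusselator system with diffusion and Dirichlet boundary conditions has an analytic branch of symmetric, isolated stationary solutions for $b\in[0,11]$. We give a short proof that needs neither a computer nor an approximate solution. It applies to all $b\ge0$, and it also shows that the nonnegative stationary solution is unique.
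\end{abstract}
\maketitle

\section{Introduction and main results}

The Brusselator with diffusion is a standard model for the mechanism of pattern formation proposed by Turing \cite{T}. Under Neumann boundary conditions it has a constant stationary solution, from which a bifurcation analysis can start, see e.g.\ \cite{BD}. No such explicit solution is available, when $b>0$, for the system
\begin{equation}\label{brussel}
\begin{cases}
U_t-U_{xx}=\sin x-(b+1)U+U^2V\\
V_t-\frac1{64}V_{xx}=bU-U^2V\\
U(0,t)=U(\pi,t)=V(0,t)=V(\pi,t)=0\,,
\end{cases}
\end{equation}
which has therefore been studied by computer assisted methods \cite{A,BKZ}.

Arioli \cite[Theorem 1]{A} proved that, for every $b\in[0,11]$, system \eqref{brussel} has a stationary solution which is analytic, symmetric about $\pi/2$ and isolated, and which depends analytically on $b$. Following the method of \cite{AGK}, he splits $[0,11]$ into four intervals and computes on each of them a Fourier--Taylor approximation of the branch, of degree up to $36$ in $b$. A program then verifies that a Newton-like map is a contraction near this approximation. More recent continuation methods, see e.g.\ \cite{BH}, also rely on a computer, and we know of no earlier proof of the theorem that does not.

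We prove by hand the following statement, which contains Arioli's theorem.

\begin{theorem}\label{th:stat}
For every $b\ge0$, system \eqref{brussel} has exactly one stationary solution $(U_b,V_b)$ with $U_b\ge0$. Moreover:
\begin{enumerate}
\item[(i)] $U_b$ and $V_b$ are nonnegative on $[0,\pi]$, are invariant under $x\mapsto\pi-x$, and extend to odd, $2\pi$-periodic, analytic functions on $\real$;
\item[(ii)] the map $b\mapsto(U_b,V_b)$ is analytic from $[0,\infty)$ to $C^1([0,\pi])^2$;
\item[(iii)] for each $b$, the linearized stationary problem has only the zero solution, and $(U_b,V_b)$ is isolated in the uniform norm among all stationary solutions, whatever their sign or symmetry.
\end{enumerate}
\end{theorem}

In particular, the branch has no fold and no stationary bifurcation for any $b\ge0$.

The proof in \cite{A} is set in the space $\CC$ of sine series $\sum_{k\ge1}w_k\sin(kx)$ with finite norm $\sum_k|w_k|(65/64)^k$. This space plays no role in the proof of Theorem \ref{th:stat}, but the additional information that it carries is easy to recover.

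\begin{proposition}\label{pr:strip}
The map $b\mapsto(U_b,V_b)$ is analytic from $[0,11]$ to $\CC^2$.
\end{proposition}

This note concerns the stationary branch only. Theorems 2 and 3 of \cite{A}, which establish a Hopf bifurcation on this branch and periodic solutions, with numerical enclosures for the bifurcation point and the periods, are not reproved here.

The tools that we use are classical. Adding the two equations to cancel the cubic term is a standard device for the Brusselator. Deducing uniqueness from a priori bounds and from the nondegeneracy of all positive solutions is a familiar scheme, used for predator-prey systems in \cite{LP,LM}. Inequality \eqref{schur} below is Schur's test \cite{S}, a counterpart for integral operators of Picone's inequality and of the ground state representation, see \cite{FS}. Our contribution is the observation that this test, with the reaction term $U^2V$ as weight, gives an estimate for the linearized problem in which the unknown solution no longer appears.

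\section{The strategy of the proof}

\subsection{Three lemmas}
Functions are real valued, integrals are over $(0,\pi)$, and $\langle f,g\rangle=\int fg$. For $b\ge0$ set
$$
s=\sin x\,,\qquad \gamma=\frac b{b+2}\,,\qquad u=U\,,\qquad v=\frac V{64}\,,\qquad N=64u^2v\,.
$$
The stationary problem becomes
\begin{equation}\label{stat}
-u''+(b+1)u=s+N\,,\qquad -v''=bu-N\,.
\end{equation}
Its linearization at $(u,v)$, in the direction $(\varphi,-\psi)$, is
\begin{equation}\label{lin}
\begin{gathered}
-\varphi''+(b+1)\varphi=f\,,\qquad \psi''=b\varphi-f\,,\\
\text{where}\quad f=128uv\varphi-64u^2\psi\,.
\end{gathered}
\end{equation}
Solutions of \eqref{stat} and \eqref{lin} are understood to be of class $C^2$ on $[0,\pi]$ and to vanish at both endpoints.

Let $G=(-\partial_{xx})^{-1}$, with Dirichlet boundary conditions. Adding the two equations in \eqref{lin} and applying $G$ gives
\begin{equation}\label{psi}
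\psi=\varphi+G\varphi\,.
\end{equation}
We will test the first equation in \eqref{lin} with $\psi$, which leads to the quadratic form
$$
Q_b(\varphi)=\bigl\langle-\varphi''+(b+1)\varphi\,,\ \varphi+G\varphi\bigr\rangle\,.
$$
The following lemmas hold for every $b\ge0$. They are proved in Section \ref{technicalities}.

\begin{lemma}\label{le:bounds}
If $(u,v)$ solves \eqref{stat} and $u\ge0$, then
$$
u\ge\frac s{b+2}\,,\qquad v\ge0\,,\qquad u+v\le s\,.
$$
\end{lemma}

\begin{lemma}\label{le:upper}
If $(u,v)$ solves \eqref{stat} and $u\ge0$, then every solution of \eqref{lin} satisfies
$$
Q_b(\varphi)\le27\gamma^2\int s^2\varphi^2\,.
$$
\end{lemma}

\begin{lemma}\label{le:lower}
If $\varphi\in C^2([0,\pi])$ vanishes at $0$ and $\pi$, and $\varphi\not\equiv0$, then
$$
Q_b(\varphi)>27\gamma^2\int s^2\varphi^2\,.
$$
\end{lemma}

By Lemmas \ref{le:upper} and \ref{le:lower} and by \eqref{psi}, at every solution with $u\ge0$ the linearized problem \eqref{lin} has only the zero solution. What remains is a routine continuation from $b=0$.

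\subsection{Stationary branch}\label{branch}
We use the analytic Implicit Function Theorem, see e.g.\ \cite[Chapter 4]{BT}. Let $Y$ be a Banach space and let $F:\real\times Y\to Y$ be analytic. If $F(b_*,y_*)=0$ and $D_yF(b_*,y_*)$ is invertible, then the zeros of $F$ near $(b_*,y_*)$ form the graph of an analytic function $b\mapsto y(b)$, defined near $b_*$.

\begin{proof}[Proof of Theorem \ref{th:stat}]
Let $\XX$ be the space of functions in $C^1([0,\pi])$ that vanish at $0$ and $\pi$. The solutions of \eqref{stat} are the zeros of the polynomial map $F:\real\times\XX^2\to\XX^2$,
$$
F(b,u,v)=\bigl(u-G(s-(b+1)u+N)\,,\ v-G(bu-N)\bigr)\,.
$$
Let $\Sigma$ be the set of zeros with $b\ge0$ and $u\ge0$. For every $B$, the closed set $\Sigma\cap\{b\le B\}$ is compact, because Lemma \ref{le:bounds} and \eqref{stat} bound $u$ and $v$ in $C^2$.

At a point of $\Sigma$, the derivative $D_{(u,v)}F$ is a compact perturbation of the identity, and we have just seen that it is injective. Hence it is invertible, and the nearby zeros of $F$ form an analytic graph over $b$. Those with $b\ge0$ are still in $\Sigma$. Indeed, $|w|\le\frac\pi2\|w'\|_\infty\,s$ for all $w\in\XX$, so every function close in $\XX$ to a function $u\ge s/(b+2)$ is nonnegative.

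By compactness, $\Sigma$ has finitely many points over any $b_*\ge0$, and for $b$ near $b_*$ all its points lie on the graphs through them. So the number of points of $\Sigma$ over $b$ is locally constant, hence constant on $[0,\infty)$. For $b=0$, multiplying $-v''+64u^2v=0$ by $v$ and integrating gives $v=0$, and then $u=s/2$. The number is therefore one. This proves existence, uniqueness and (ii).

The solution is isolated in $\XX^2$ by the Implicit Function Theorem. By the equation $F=0$, uniform convergence of solutions implies convergence in $\XX^2$, and (iii) follows.

As for (i), nonnegativity follows from Lemma \ref{le:bounds}, and symmetry from uniqueness. By \eqref{stat}, $u''$ and $v''$ vanish at $0$ and $\pi$. So the odd $2\pi$-periodic extensions of $u$ and $v$ are of class $C^2$, and they satisfy the differential equations \eqref{stat} on $\real$. These are analytic ordinary differential equations, so their solutions are analytic.
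\end{proof}

The argument at $b=0$ did not use the sign of $u$. By local uniqueness, every continuous branch of stationary solutions over $[0,11]$ thus coincides with ours. In particular, this is the branch found in \cite{A}.

\section{Technicalities}\label{technicalities}

\subsection{The Green operators and the proof of Lemma \ref{le:bounds}}
Let
$$
R=(-\partial_{xx}+b+1)^{-1}\,,\qquad S=(\id+G)R\,,
$$
again with Dirichlet boundary conditions. The operators $G$ and $R$ have continuous nonnegative kernels, and so $S$ has a continuous nonnegative kernel $S(x,y)$. All three operators are diagonal in the basis $\{\sin(kx)\}$, with positive eigenvalues. Hence $S(x,y)=S(y,x)$, and $\langle h,Sh\rangle\ge0$ for all $h\in L^2$.

The first equation in \eqref{stat} and the sum of the two equations give, respectively,
\begin{equation}\label{uv}
u=\frac s{b+2}+RN\,,\qquad v=s-u-Gu\,.
\end{equation}
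Substituting the first formula into the second, and using $Gs=s$, we obtain
\begin{equation}\label{SN}
SN=\gamma s-v\,.
\end{equation}

Now let $u\ge0$. On a connected component of $\{v<0\}$ we would have $v''=64u^2v-bu\le0$, and $v=0$ at the endpoints, which is impossible. So $v\ge0$ and $N\ge0$. The other two bounds in Lemma \ref{le:bounds} follow from \eqref{uv}, since $RN\ge0$ and $Gu\ge0$. \qed

\subsection{Proof of Lemma \ref{le:upper}}
By \eqref{lin} and \eqref{psi} we have $\varphi=Rf$ and $\psi=Sf$. Therefore
\begin{equation}\label{energy}
Q_b(\varphi)=\langle f,Sf\rangle=\int\bigl(128uv\varphi\psi-64u^2\psi^2\bigr)\,.
\end{equation}
Let $\zeta$ be bounded and continuous on $(0,\pi)$. Integrating the inequality $\zeta(x)\zeta(y)\le\frac12(\zeta(x)^2+\zeta(y)^2)$ against the symmetric nonnegative weight $S(x,y)N(x)N(y)$ yields
\begin{equation}\label{schur}
\langle N\zeta,S(N\zeta)\rangle\le\int\zeta^2N\cdot SN\,.
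\end{equation}
Choose $\zeta=3\varphi/(2u)$, which is bounded because $u\ge s/(b+2)$, and set $g=N\zeta=96uv\varphi$. By \eqref{SN}, inequality \eqref{schur} reads
$$
\langle g,Sg\rangle\le144\int v(\gamma s-v)\varphi^2\,.
$$
Consequently
\begin{align*}
0\le\langle f-g,S(f-g)\rangle&=Q_b(\varphi)-2\langle g,\psi\rangle+\langle g,Sg\rangle\\
&\le Q_b(\varphi)+\int\bigl(-192uv\varphi\psi+144v(\gamma s-v)\varphi^2\bigr)\,.
\end{align*}
We add $2Q_b(\varphi)$ to both sides, express $3Q_b(\varphi)$ by \eqref{energy}, and complete two squares:
\begin{align*}
2Q_b(\varphi)&\le\int\bigl(192uv\varphi\psi-192u^2\psi^2+144v(\gamma s-v)\varphi^2\bigr)\\
&=\int\bigl(54\gamma^2s^2\varphi^2-48(2u\psi-v\varphi)^2-6(4v-3\gamma s)^2\varphi^2\bigr)\,.
\end{align*}
Dropping the last two terms proves the lemma. \qed

\subsection{Proof of Lemma \ref{le:lower}}
Write $\varphi=\sum_{k\ge1}\varphi_k\sin(kx)$. By Parseval's identity,
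$$
\frac2\pi Q_b(\varphi)=\sum_{k\ge1}m_k\varphi_k^2\,,\qquad m_k=(k^2+b+1)\Bigl(1+\frac1{k^2}\Bigr)\,.
$$
Here $m_1=2b+4$, $m_2=\frac54(b+5)$, and $m_k>b+11$ for $k\ge3$. Let $\mu=27\gamma^2=27b^2/(b+2)^2$. The identities
\begin{align*}
(2b+4)(b+2)^2-27b^2&=(b-4)^2(2b+1)\,,\\
(b+11)(b+2)^2-27b^2&=b(b-6)^2+12b+44
\end{align*}
show that $\mu\le2b+4$ and $\mu\le b+11$. Averaging these two bounds gives $\mu\le\frac32(b+5)$. Hence
\begin{equation}\label{mk}
m_1\ge\mu\,,\qquad m_2>\tfrac34\mu\,,\qquad m_k>\mu\quad(k\ge3)\,.
\end{equation}
The Cauchy--Schwarz inequality, applied to $\varphi_2=\frac4\pi\int(\varphi\cos x)\sin x$, gives $\frac14\varphi_2^2\le\frac2\pi\int\varphi^2\cos^2x$. Since $s^2=1-\cos^2x$, it follows that
\begin{equation}\label{weight}
\frac2\pi\int s^2\varphi^2\le\varphi_1^2+\frac34\varphi_2^2+\sum_{k\ge3}\varphi_k^2\,.
\end{equation}
If $\varphi_k\ne0$ for some $k\ge2$, then \eqref{mk} and \eqref{weight} prove the lemma. Otherwise $\varphi$ is a nonzero multiple of $s$, and
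$$
Q_b(\varphi)=m_1\int\varphi^2>m_1\int s^2\varphi^2\ge\mu\int s^2\varphi^2\,.
$$
This completes the proof of Lemma \ref{le:lower}, and with it the proof of Theorem \ref{th:stat}. \qed

\subsection{Proof of Proposition \ref{pr:strip}}
Let $b\in[0,11]$. On $\real$ we have $|u|+|v|\le1$, so $|N|\le64\cdot\frac4{27}<10$ and $|u''|,|v''|\le23$. By symmetry $u'$ and $v'$ vanish at the odd multiples of $\pi/2$, whence $|u'|,|v'|\le23\pi/2<37$.

Write \eqref{stat} as $w''=H(x,w)$, with $w=(u,v)$, and use the maximum norm on $\mathbb C^2$. For $|w|\le2$ and $|\operatorname{Im}z|<1/60$, the function $H(z,w)$ is bounded by $2+24+512<800$, and its Lipschitz constant in $w$ is at most $12+768<800$. Given $x_0\in\real$, consider the map
$$
(Ph)(z)=w(x_0)+w'(x_0)(z-x_0)+\int_{x_0}^z(z-\xi)H(\xi,h(\xi))\,d\xi
$$
on the set of holomorphic functions $h$ on the disk $|z-x_0|<1/60$ with $|h|\le2$. Since $800/(2\cdot60^2)=\frac19$ and $1+\frac{37}{60}+\frac19<2$, the map $P$ is a contraction of this set into itself. Its fixed point solves the same initial value problem as $w$. So $w$ has a bounded holomorphic extension to the strip $|\operatorname{Im}z|<1/60$, and its Fourier coefficients are $O(e^{-k/60})$. As $65/64<e^{1/64}$, we conclude that $w\in\CC^2$.

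The product of three functions is a bounded trilinear map on $\CC$, the operator $G$ is compact on $\CC$, and $\CC$ embeds continuously in $\XX$. Thus $F$ is analytic from $\real\times\CC^2$ to $\CC^2$, and along the branch $D_{(u,v)}F$ is again an injective compact perturbation of the identity. The Implicit Function Theorem gives an analytic curve of solutions in $\CC^2$ through each point of the branch. By local uniqueness in $\XX^2$, this curve is the branch itself. \qed

\medskip
Complex Fourier coefficients are allowed in \cite{A}. Since $D_{(u,v)}F$ remains invertible after complexification, the solution is also isolated among complex solutions.

\end{document}
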